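\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb S^{n}}
\newcommand{\Snn}{\mathbb S^{n+1}}
\newcommand{\Snp}{\mathbb S^{n+1}_{+}}
\newcommand{\ts}{\widetilde s}
\newcommand{\trho}{\widetilde\rho}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Non-homogeneous curvature flows via the Gauss map]
{Non-homogeneous curvature flows in a hemisphere via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Sheng, Sheng and Yang on the flow
$\partial_tX=-f(\rho)\sigma_k^\alpha\nu$ of strictly convex hypersurfaces in
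an open hemisphere, where $\rho$ is the distance to the centre. On the Gauss
image the speed is a convex function of $f^{1/(1+k\alpha)}$ and the radii of
curvature, and this makes the curvature estimate a brief pointwise
computation. Comparison with the round solution and the Harnack inequality
then give exponential convergence of the normalized radial function. One
argument covers the supercritical and critical regimes, including the critical
flow of curves. The original hypotheses yield convergence of an explicit
finite number of derivatives. Convergence in $C^\infty$ is proved under the
bounds on higher derivatives of $f$ that the original argument uses
implicitly, and an example shows that it can fail without them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex hypersurface that contracts by a function of its curvature often
becomes round as it disappears. In Euclidean space this was shown by Huisken
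\cite{Hui} for the mean curvature, by Andrews \cite{And} for a large class of
speeds of degree one, and by Brendle--Choi--Daskalopoulos \cite{BCD} for the
powers $K^\alpha$, $\alpha>1/(n+2)$, of the Gauss curvature. In the sphere,
Gerhardt \cite{Ger} treated speeds of degree one by means of polar duality,
and Chen--Huang \cite{CH} treated powers of $K$ by projecting to Euclidean
space.

A radial weight in the speed selects the point of contraction in advance.
Li--Sheng--Wang \cite{LSW} proved convergence for the Euclidean speed
$r^\beta\sigma_k$ with $\beta\ge k+1$. Their theorem was extended to powers of
$\sigma_k$ by Li--Xu--Zhang \cite{LXZ}, to inverse-concave functions by
Lv--Wang \cite{LW}, and to more general weights by Sheng--Yang \cite{SY}.
Hyperbolic versions are due to Hong \cite{Hong} and Sheng--Sheng--Yang
\cite{SSYh}. The spherical problem was introduced by Sheng--Sheng--Yang in
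\cite{SSY}, and our purpose is to simplify the proof given there.

Let $\Snp$ be the open hemisphere with centre $o$ in the unit sphere, and let
$\rho$ be the distance to $o$. Fix $1\le k\le n$ and $\alpha>0$. The flow is
\begin{equation}\label{flow}
 \partial_tX=-\Phi\nu,\qquad \Phi=f(\rho)\,\sigma_k^\alpha(\kappa),
\end{equation}
where $\nu$ is the outer normal and $\sigma_k(\kappa)$ is the $k$-th
elementary symmetric polynomial in the principal curvatures. The initial
hypersurface $M_0\subset\Snp$ is always smooth, closed and strictly convex
(all $\kappa_i>0$), and bounds a domain in $\Snp$ containing $o$.

\subsection{The profile conditions}
The weight $f$ is continuous on $[0,\pi/2)$, smooth and positive on
$(0,\pi/2)$, and vanishes at $0$. Put
\[
 p=k\alpha,\qquad \gamma=\binom nk^{\alpha},\qquad \mu=\beta-1-p\ge0,\qquad
 g(r)=f(r)-r^\beta .
\]
As in \cite{SSY}, we assume that
\begin{equation}\label{convex}
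 q:=f^{1/(1+p)}\quad\text{satisfies}\quad q''\ge0\ \text{ on }(0,\pi/2),
\end{equation}
and that one of the following holds.
\begin{itemize}
\item[(S)] $\mu>0$. With $\ell=\lfloor\beta\rfloor+1$, we have
$g\in C^\ell([0,\pi/2))$ and $g'(0)=\dots=g^{(\ell-1)}(0)=0$.
\item[(C)] $\mu=0$ and $g=O(r^{\beta+\delta})$ for some $\delta>0$. With
$\ell=\lceil\beta+\delta\rceil$, we have $g\in C^\ell([0,\pi/2))$.
\end{itemize}
In both cases $\ell>\beta>1$, and Taylor's theorem gives
$g^{(j)}=O(r^{\ell-j})$ for $j\le\ell$. Hence
$f=r^\beta(1+O(r^{\ell-\beta}))$, and the condition
\begin{equation}\tag{$\mathrm D_L$}
 f^{(j)}(r)=O(r^{\beta-j})\quad\text{as }r\downarrow0,\qquad 0\le j\le L,
\end{equation}
holds automatically for $L=\ell$. It holds for every $L$ if, for example,
$f=r^\beta$, or $g\in C^\infty([0,\pi/2))$, or $f$ is a finite sum of powers.

\subsection{Main results}
Write $M_t$ as the graph of $\rho(\cdot,t)$ over $\Sn$ in polar coordinates
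at $o$. The normalization of \cite{SSY} is
\[
 \lambda(t)=\begin{cases}(1+\mu\gamma t)^{1/\mu},&\mu>0,\\
 e^{\gamma t},&\mu=0,\end{cases}
 \qquad \tau=\gamma^{-1}\log\lambda,\qquad \trho=\lambda\rho .
\]

\begin{theorem}\label{thm:super}
Assume \eqref{convex} and \textup{(S)}. Then \eqref{flow} has a smooth,
strictly convex solution for all $t\ge0$, which contracts to $o$, and
$\trho\to1$ in $C^{\ell+1}(\Sn)$ exponentially in $\tau$. The convergence is
exponential in $C^{L+1}(\Sn)$ whenever $(\mathrm D_L)$ holds. In particular,
$\trho\to1$ in $C^\infty(\Sn)$ if $(\mathrm D_L)$ holds for all $L$.
\end{theorem}

\begin{theorem}\label{thm:crit}
Assume \eqref{convex} and \textup{(C)}, and let $n\ge1$. Then all conclusions
of Theorem~\ref{thm:super} hold, with the limit $1$ replaced by a constant
$R_\infty>0$ that depends on $M_0$.
\end{theorem}

These statements differ from Theorems 1.1 and 1.2 of \cite{SSY} in two ways.
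First, the restriction $n\ge2$ in the critical case is removed. Second,
\cite{SSY} asserts convergence in $C^\infty$ without assuming
$(\mathrm D_L)$ for $L>\ell$. The Schauder bootstrap in Section 7 of that
paper needs uniform bounds for all derivatives of $\lambda^\beta
f(\cdot/\lambda)$, which is exactly $(\mathrm D_L)$ for all $L$. No proof can
do without some hypothesis of this kind, because the assertion is false as it
stands.

\begin{proposition}\label{prop:example}
For all $n,k,\alpha$ and $\beta\ge1+k\alpha$, there are a weight $f$
satisfying \eqref{convex} and \textup{(S)} or \textup{(C)}, and an initial
hypersurface $M_0$, for which $\trho(\cdot,\tau)$ is unbounded in
$C^{\ell+6}(\Sn)$ as $\tau\to\infty$.
\end{proposition}

Every other conclusion of those two theorems is proved here under the
original hypotheses. Proposition~\ref{prop:example} is proved in the appendix
and is not used elsewhere.

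\subsection{Outline of the proof}
The proof rests on two observations.

The first is that $\Phi$ is a convex function of $q$ and the inverse
Weingarten map $B$, and that $B$ is the Weingarten map of the Gauss image. If
we differentiate on the Gauss image, all quadratic gradient terms are
discarded at once by convexity, and the commutator has a good sign. This gives
an explicit bound for the radii of curvature (Lemma~\ref{lem:convex}). Unlike
the estimate in \cite{SSY}, it needs no previous bound for the speed, no
normalized evolution equations, and no bound for $f''$. Tso's argument then
bounds the curvatures from above.

The second is to measure the support function $s$ by the time $T(s)$ at which
the round solution reaches the value $s$. The difference $z=T(s)-t$ solves a
linear parabolic equation with no zero-order term. The maximum principle for
$z$ is the $C^0$ estimate (Section~\ref{sec:C0}), and the Harnack inequality
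for $z$ gives both convergence and the limit (Section~\ref{sec:decay}). This
replaces the gradient decay computation and the analysis of the mean radius
in \cite{SSY}.

The individual tools are known. The flow of the Gauss image is Gerhardt's
dual flow \cite{Ger}; see \cite{Li} for a recent account of this duality. The
support function gives a concave equation, as in Urbas \cite{Urb} and, for the
sphere, Wei \cite{Wei}. The quotient of the largest radius by the support
function is used for Euclidean flows in \cite[Section~3]{LW}, and the speed
quotient is Tso's \cite{Tso}. Deducing decay of oscillation from a Harnack
inequality is Moser's argument \cite{Mos}, applied to a geometric flow by Cao
\cite{Cao}. Condition \eqref{convex} and its role in preserving convexity are
taken from \cite{SSY}. No result of that paper is used.

\subsection*{Notation}
We regard $\Snn$ as a subset of $\mathbb R^{n+2}$, and $\Sn$ as the unit
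sphere of $o^\perp$, with connection $D$. Positive constants $c,C$ depend on
$n,k,\alpha,f,M_0$ and the order of differentiation, but never on time. We
write $a\asymp b$ for $cb\le a\le Cb$.

\section{Preliminaries}

Let $B$ be the inverse of the Weingarten map, with eigenvalues
$b_1\ge\dots\ge b_n>0$. Then
\begin{equation}\label{Psi}
 \Phi=\gamma\,q(\rho)^{1+p}\,G(B)^{-p},\qquad
 G:=\left(\binom nk\frac{\sigma_n}{\sigma_{n-k}}\right)^{1/k}.
\end{equation}
On positive definite symmetric matrices, $G$ is concave and homogeneous of
degree one, its derivative $\dot G$ is positive definite, and $G(I)=1$; see
\cite[Section~2]{And}. Concavity gives $1=G(I)\le\tr\dot G$. Therefore
$a^{ij}:=p\Phi\dot G^{ij}/G$ satisfies
\begin{equation}\label{a}
 (a^{ij})>0,\qquad a^{ij}B_{ij}=p\Phi,\qquad \tr a\ge p\Phi/G .
\end{equation}
The function $x^{1+p}y^{-p}$ is convex for $x,y>0$ and decreasing in $y$.
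Hence \emph{the right-hand side of \eqref{Psi} is jointly convex in $(q,B)$.}

\subsection{The support function}
Central projection from $\Snp$ to the tangent space at $o$ preserves strict
convexity. Let $s>0$ be the Euclidean support function of the projected
hypersurface, so that $D^2s+sI>0$. The projected point with normal
$\theta\in\Sn$ is $Y=s\theta+Ds$, and
\[
 X=\frac{o+Y}{\sqrt{1+w^2}},\qquad \nu=\frac{\theta-s\,o}{\sqrt{1+s^2}},\qquad
 w:=|Y|=\sqrt{s^2+|Ds|^2}=\tan\rho .
\]
Differentiating these formulas gives
\[
 \langle D_i\nu,D_j\nu\rangle=\frac{\delta_{ij}}{1+s^2}+\frac{D_is\,D_js}{(1+s^2)^2},
 \qquad
 \langle D_iX,D_j\nu\rangle=\frac{D_iD_js+s\delta_{ij}}{\sqrt{(1+s^2)(1+w^2)}},
\]
and $\langle\partial_tX,\nu\rangle=\partial_ts/\sqrt{(1+s^2)(1+w^2)}$. Since
$dX=d\nu\circ B$, the map $B$ has the same eigenvalues as
\begin{equation}\label{E}
 E\,(D^2s+sI)\,E,\qquad
 E:=\Bigl(\frac{1+s^2}{1+w^2}\Bigr)^{1/4}
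 \Bigl(I+\frac{Ds\otimes Ds}{1+s^2}\Bigr)^{-1/2}.
\end{equation}
Thus, up to reparametrization, \eqref{flow} is the scalar equation
\begin{equation}\label{scalar}
 \partial_ts=-F(s,Ds,D^2s):=-\gamma\sqrt{(1+s^2)(1+w^2)}\,f(\arctan w)\,
 G\bigl(E(D^2s+sI)E\bigr)^{-p}.
\end{equation}
As $E$ does not involve $D^2s$, the right-hand side is strictly increasing and
concave in $D^2s$, for every $\alpha>0$. In particular the equation is
parabolic. It has a unique smooth solution with $s>0$ and $D^2s+sI>0$ on a
maximal interval $[0,t_*)$.

\subsection{The normalized flow}
Since $dt/d\tau=\lambda^\mu$, the function $\ts=\lambda s$ solves
\begin{equation}\label{normalized}
 \partial_\tau\ts=\gamma\ts-F_\lambda(\ts,D\ts,D^2\ts),\qquad
 F_\lambda(x,\xi,N):=\lambda^{1+\mu}F(x/\lambda,\xi/\lambda,N/\lambda).
\end{equation}
For $C_0>1$ consider the compact convex set
\[
 \mathcal K=\{(x,\xi,N):\ C_0^{-1}\le x\le C_0,\ \ |\xi|\le C_0,\ \
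 C_0^{-1}I\le N+xI\le C_0I\}.
\]
By the homogeneity of $G$, the function $F_\lambda$ is the product of
$\lambda^\beta f\bigl(\arctan(\sqrt{x^2+|\xi|^2}/\lambda)\bigr)\asymp1$ and a
smooth function of $(1/\lambda,x,\xi,N)\in[0,1]\times\mathcal K$ whose
$N$-derivative is negative definite. Recalling that
$\partial_\tau=\gamma\lambda\partial_\lambda$, we obtain under
$(\mathrm D_L)$
\begin{equation}\label{structure}
 cI\le-\partial_NF_\lambda\le CI,\qquad
 \|F_\lambda\|_{C^L(\mathcal K\times\{\tau\ge0\})}\le C .
\end{equation}

We shall use two classical results on $\Sn$. Both follow from their local
versions by a finite covering.
\begin{itemize}
\item[(H)] (Krylov--Safonov \cite{KS}.) Let $y\ge0$ be a smooth solution of
$\partial_\tau y=A^{ij}D_iD_jy+A^iD_iy$ on $\Sn\times[0,2]$, with
$cI\le(A^{ij})\le CI$ and $|A^i|\le C$. Then
$\max y(\cdot,1)\le C_H\min y(\cdot,2)$, where $C_H=C_H(n,c,C)>1$.
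\item[(K)] (Krylov's estimate \cite[Section~5.5]{Kry} and Schauder theory
\cite[Chapter~IV]{Lie}.) Let $y$ be a smooth solution of
$\partial_\tau y=\mathcal P(y,Dy,D^2y,\tau)$ whose $2$-jet stays in
$\mathcal K$. Suppose that, on a neighbourhood of $\mathcal K$ and uniformly
in $\tau$, the operator $\mathcal P$ is uniformly elliptic, concave in $D^2y$
and bounded in $C^L$, where $L\ge2$. Then, for some $\vartheta\in(0,1)$,
$y(\cdot,\tau)$ is uniformly bounded in $C^{L+1,\vartheta}(\Sn)$ for $\tau$
bounded away from the initial time.
\end{itemize}

\subsection{The evolution equations}
Since $dX=d\nu\circ B$, the Gauss map $\nu$ is an immersion into $\Snn$ with
unit normal $X$ and Weingarten map $B$. Let $\nabla$ be the connection of its
induced metric $\langle d\nu,d\nu\rangle$. In this subsection and in
Section~\ref{sec:C2}, subscripts on $X,\nu,u,\rho,\Phi$ denote
$\nabla$-derivatives in an orthonormal frame of this metric. Thus
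\begin{equation}\label{GW}
 X_i=B_{ij}\nu_j,\qquad \nu_{ij}=-B_{ij}X-\delta_{ij}\nu .
\end{equation}
By the Codazzi equation, $\nabla B$ is totally symmetric. By the Gauss
equation and the Ricci identity, at a point where $B$ is diagonal,
\begin{equation}\label{commute}
 \nabla_1\nabla_1B_{ii}=\nabla_i\nabla_iB_{11}-(b_1-b_i)(1+b_1b_i)
 \le\nabla_i\nabla_iB_{11}.
\end{equation}
Put $u=-\langle\nu,o\rangle=s/\sqrt{1+s^2}$, and note that
$\langle X,o\rangle=\cos\rho$. Expanding $o$ in the orthonormal basis
$\nu_1,\dots,\nu_n,\nu,X$, and pairing \eqref{GW} with $o$, we get
\begin{equation}\label{static}
 u^2+|\nabla u|^2=\sin^2\rho,\qquad \sin\rho\,\rho_i=B_{ij}u_j,\qquad
 u_{ij}=B_{ij}\cos\rho-u\delta_{ij}.
\end{equation}

\begin{lemma}
Parametrize the flow so that the Gauss image moves in its normal direction.
Then
\begin{equation}\label{evol}
 \partial_tu=-\Phi\cos\rho,\qquad
 \partial_t\cos\rho=\Phi u+\Phi_iu_i,\qquad
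 \partial_tB=-\nabla^2\Phi-\Phi(I+B^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle\partial_t\nu,X\rangle=-\langle\nu,\partial_tX\rangle=\Phi$,
so $\partial_t\nu=\Phi X$. Differentiating $\langle X,\nu_i\rangle=0$ in time
then gives $\partial_tX=-\Phi\nu-\Phi_i\nu_i$. Pairing these two formulas with
$o$ proves the first two equations. For the third, differentiate
$dX=d\nu\circ B$ in time and take the components tangent to the Gauss image.
The result is $-\Phi I-\nabla^2\Phi=\Phi B^2+\partial_tB$.
\end{proof}

\section{The \texorpdfstring{$C^0$ and $C^1$}{C0 and C1} estimates}\label{sec:C0}

Let $s_*=\max s(\cdot,0)$. Since $\partial_ts<0$, we have $0<s\le s_*$. A round
solution satisfies $s'=-V(s)$, where
\[
 V(x):=F(x,0,0)=\gamma(1+x^2)x^{-p}f(\arctan x).
\]
On $(0,s_*]$ we have $|xV'|\le CV$ and
$V=\gamma x^{1+\mu}(1+O(x^\epsilon))$ for some $\epsilon>0$. If $\mu>0$, we
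take $\epsilon<\mu$. Define
\[
 T(x)=\int_x^{s_*}\frac{dy}{V(y)},\qquad z=T(s)-t .
\]
Integrating the expansion of $1/V$ gives, with a constant $T_0$,
\begin{equation}\label{T}
 T(x)=\begin{cases}(\mu\gamma)^{-1}x^{-\mu}\,(1+O(x^\epsilon)),&\mu>0,\\
 T_0-\gamma^{-1}\log x+O(x^\epsilon),&\mu=0.\end{cases}
\end{equation}
Set $R(z)=1$ if $\mu>0$, and $R(z)=e^{\gamma(T_0-z)}$ if $\mu=0$.

\begin{lemma}\label{lem:C0}
On $[0,t_*)$, the function $z_-=\min_{\Sn}z$ is nondecreasing and
$z_+=\max_{\Sn}z$ is nonincreasing. Moreover,
\begin{gather}
 \ts=R(z)+O(\lambda^{-\epsilon}),\label{sz}\\
 s\asymp u\asymp\rho\asymp\lambda^{-1},\qquad |D\ts|\le C,\qquad
 \cos\rho\ge c,\qquad \lambda^\beta f(\rho)\asymp1.\label{C0}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{scalar},
\begin{equation}\label{zt}
 \partial_tz=\frac{F(s,Ds,D^2s)-F(s,0,0)}{V(s)} .
\end{equation}
A spatial minimum of $z$ is a maximum of $s$. There $Ds=0$ and $D^2s\le0$, so
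$\partial_tz\ge0$. The opposite inequality holds at a spatial maximum of $z$.
This proves the monotonicity, and hence $0\le z\le C$.

Substituting $t=T(s)-z$ into $\lambda(t)$ and using \eqref{T}, we find
$\lambda s=R(z)+O(s^\epsilon)$. So $\lambda s\asymp1$ wherever $s$ is below a
small constant $s_1$. Where $s\ge s_1$ we have $t\le T(s_1)$, and again
$\lambda s\asymp1$. This proves \eqref{sz}. Finally,
$|Y|\le s(Y/|Y|)$ by the definition of a support function. Therefore
$s\le\sqrt{s^2+|Ds|^2}=\tan\rho\le\max_{\Sn}s$, and \eqref{C0} follows.
\end{proof}

\section{The \texorpdfstring{$C^2$}{C2} estimate}\label{sec:C2}

Since $q$ is convex and $q(0)=0$, we have $\rho q'\ge q>0$. In particular
$f'>0$.

\begin{lemma}[Convexity preservation]\label{lem:convex}
On $[0,t_*)$ we have $b_1\le Cu\le C/\lambda$.
\end{lemma}

\begin{proof}
Fix $t_1<t_*$, and let $Z$ be the maximum of $b_1/u$ over $[0,t_1]$. We may
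assume that it is attained at a positive time. At the maximum point choose a
frame that diagonalizes $B$, with $B_{11}=b_1=Zu$. Extend $e_1$ by parallel
transport along the geodesics from this point, and independently of $t$. The
function $\langle(ZuI-B)e_1,e_1\rangle$ is nonnegative and vanishes at the
point. The time derivative of the metric does not contribute there, because
$(ZuI-B)e_1=0$. Hence
\begin{equation}\label{max}
 \nabla B_{11}=Z\nabla u,\qquad \nabla_i\nabla_iB_{11}\le Zu_{ii},\qquad
 \partial_tB_{11}\ge Z\partial_tu .
\end{equation}
From \eqref{evol}, and from \eqref{commute} and \eqref{static}, we get
respectively
\[
 \Phi_{11}\le-\partial_tB_{11}\le Z\Phi\cos\rho,\qquad
 \nabla_1\nabla_1B_{ii}\le Zu_{ii}\le Zb_i\cos\rho .
\]
Now differentiate \eqref{Psi} twice. The matrix $a$ is diagonal, so joint
convexity, $q''\ge0$ and \eqref{a} give
\[
 (1+p)\Phi\,\frac{q'}{q}\,\rho_{11}
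 \le\Phi_{11}+\sum_ia^{ii}\nabla_1\nabla_1B_{ii}\le(1+p)Z\Phi\cos\rho .
\]
The speed cancels, and since $q/q'\le\rho\le\tan\rho$ we conclude that
\begin{equation}\label{rho11}
 \rho_{11}\le Z\sin\rho .
\end{equation}
On the other hand, differentiate the second identity in \eqref{static}. By the
Codazzi equation, \eqref{max} and $u_1^2\le|\nabla u|^2=\sin^2\rho-u^2$,
\begin{align*}
 \sin\rho\,\rho_{11}
 &=Z|\nabla u|^2-b_1u+b_1^2\cos\rho\Bigl(1-\frac{u_1^2}{\sin^2\rho}\Bigr)\\
 &\ge Z\sin^2\rho-2Zu^2+\frac{Z^2u^4\cos\rho}{\sin^2\rho}.
\end{align*}
Comparison with \eqref{rho11} yields
\[
 Z\le\frac{2\sin^2\rho}{u^2\cos\rho},
\]
which is bounded by \eqref{C0}.
\end{proof}

\begin{lemma}[Two-sided curvature bound]\label{lem:C2}
On $[0,t_*)$ we have $b_i\asymp\lambda^{-1}$ for all $i$. Consequently
$(\ts,D\ts,D^2\ts)$ stays in a fixed set $\mathcal K$.
\end{lemma}

\begin{proof}
Choose $c_0>0$ with $\lambda u\ge2c_0$, and put
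\[
 y=u-\frac{c_0}{\lambda}\asymp\lambda^{-1},\qquad
 Z=\frac{\lambda^\mu\Phi}{y}\asymp(\lambda G)^{-p}.
\]
Suppose that the maximum of $Z$ over $[0,t_1]$ is attained at a positive time.
At that point $\nabla\Phi/\Phi=\nabla u/y$ and
$\nabla^2\Phi/\Phi\le\nabla^2u/y$. By \eqref{evol}, the first relation gives
$\partial_t\rho\le0$. Using $f'>0$, \eqref{evol}, \eqref{static} and
\eqref{a}, we obtain
\[
 \frac{\partial_t\Phi}{\Phi}
 \le a^{ij}\Bigl(\frac{u_{ij}}{y}+\delta_{ij}+(B^2)_{ij}\Bigr)
 \le\frac{p\Phi}{y}-\frac{c_0\tr a}{\lambda y}+p\Phi b_1 .
\]
Also $\partial_ty\ge-\Phi$ and $\lambda'/\lambda=\gamma\lambda^{-\mu}$. By
\eqref{a} and Lemma~\ref{lem:convex},
\[
 0\le\frac y\Phi\,\partial_t\log Z
 \le\frac{\mu\gamma}{Z}+1+p+pyb_1-\frac{pc_0}{\lambda G}
 \le\frac CZ+C-cZ^{1/p}.
\]
Thus $Z\le C$, that is, $\sigma_k(\kappa)\le C\lambda^k$. As
$\sigma_k\ge\kappa_{\max}\kappa_{\min}^{k-1}$ and $\kappa_{\min}\ge c\lambda$,
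it follows that $\kappa_{\max}\le C\lambda$. The last assertion follows from
\eqref{E}, since $E$ and $E^{-1}$ are bounded by \eqref{C0}.
\end{proof}

If $t_*$ were finite, then $\lambda$ would be bounded, and the $2$-jet of $s$
would stay in a compact subset of the open set on which $F$ is smooth. By (K),
all derivatives of $s$ would be bounded up to time $t_*$, and the solution
could be continued. Hence $t_*=\infty$.

\section{Exponential decay}\label{sec:decay}

\begin{lemma}\label{lem:decay}
There is a constant $z_\infty$ such that
$|\ts-R(z_\infty)|\le Ce^{-c\tau}$.
\end{lemma}

\begin{proof}
The segment from $(\ts,0,0)$ to $(\ts,D\ts,D^2\ts)$ lies in $\mathcal K$. Let
$A^{ij}$ and $A^i$ be the averages of $-\partial F_\lambda/\partial N_{ij}$
and $-\partial F_\lambda/\partial\xi_i$ along it. Then \eqref{zt} becomes
$\partial_\tau z=-(A^{ij}D_iD_js+A^iD_is)/V(s)$. Substituting $Ds=-V(s)Dz$
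gives
\[
 \partial_\tau z=A^{ij}D_iD_jz+\Bigl(A^i+\frac{V'(s)}{V(s)}A^{ij}D_js\Bigr)D_iz .
\]
This equation is uniformly parabolic with bounded coefficients, by
\eqref{structure} and $|Ds|\,|V'|/V\le C|Ds|/s\le C$.

Regard $z_\pm$ as functions of $\tau$. On $[\tau,\tau+2]$, apply (H) to the
nonnegative solutions $z-z_-(\tau)$ and $z_+(\tau)-z$, and add the two
inequalities. With $\osc=z_+-z_-$, this gives
\[
 \osc(\tau)\le C_H\bigl(\osc(\tau)-\osc(\tau+2)\bigr).
\]
So $\osc(\tau+2)\le(1-C_H^{-1})\osc(\tau)$, and the nested intervals
$[z_-,z_+]$ shrink exponentially to a point $z_\infty$. The lemma now follows
from \eqref{sz}.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:super} and~\ref{thm:crit}]
We have shown that the solution is smooth and strictly convex for all time,
and \eqref{C0} shows that it contracts to $o$. Put $R_\infty=R(z_\infty)>0$.
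This equals $1$ when $\mu>0$. When $\mu=0$ it depends on $M_0$: restarting a
solution from time $t_0$ multiplies $R_\infty$ by $e^{-\gamma t_0}$.

Suppose $(\mathrm D_L)$ holds. We may take $L\ge\ell\ge2$. By
\eqref{structure} and Lemma~\ref{lem:C2}, (K) applies to \eqref{normalized}
and bounds $\ts$ in $C^{L+1,\vartheta}$. Interpolation with
Lemma~\ref{lem:decay} gives $\ts\to R_\infty$ in $C^{L+1}$. This convergence,
like each one below, is exponential in $\tau$.

It remains to return to the radial function. We have
$\lambda Y=\ts\theta+D\ts\to R_\infty\theta$ in $C^L$. Hence the map
$\theta\mapsto\omega=Y/|Y|$ and its inverse $\theta(\omega)$ converge to the
identity in $C^L$. The hypersurface $\lambda Y$ is the radial graph of $1/h$,
where $h(\omega)=\lambda^{-1}\cot\rho(\omega)$. The vector $h\omega+Dh$ is
normal to this graph and has inner product $1$ with the position vector, so
\[
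 h\omega+Dh=\frac{\theta(\omega)}{\ts(\theta(\omega))}
 \longrightarrow\frac{\omega}{R_\infty}\quad\text{in }C^L .
\]
Thus $h\to1/R_\infty$ in $C^{L+1}$, and
$\trho=\lambda\arctan\bigl(1/(\lambda h)\bigr)\to R_\infty$ in $C^{L+1}$.
Since $(\mathrm D_\ell)$ always holds, both theorems are proved.
\end{proof}

\appendix
\section{Failure of smooth convergence for an oscillating profile}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
\emph{The profile.} Let $\ell=\lfloor\beta\rfloor+1$, and set
\[
 f=f_0+\varepsilon\operatorname{Im}\eta,\qquad f_0=r^\beta+r^\ell,\qquad
 \eta=\exp\Bigl(-\frac{\ell+1}{r}+ie^{1/r}\Bigr).
\]
The quotient $\eta^{(j)}/\eta$ is a polynomial in $1/r$ and $e^{1/r}$, and
\begin{equation}\label{eta}
 \eta^{(j)}=\bigl(-ir^{-2}e^{1/r}\bigr)^j\,\eta\,(1+o(1))\quad\text{as }r\downarrow0 .
\end{equation}
For $j\le\ell$ these derivatives vanish to infinite order at $0$. So (S) holds
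if $\mu>0$, and (C) holds with $\delta=\ell-\beta$ if $\mu=0$.

On $(0,\pi/2]$ we have $(rf_0'/f_0)'\ge cr^{\ell-\beta-1}$. For small
$\varepsilon>0$, therefore, $f$ is positive and $rf'/f$ increases from the
value $\beta\ge1+p$. Then $rq'/q\ge1$ is increasing, and so is $q/r$. Their
product $q'$ is increasing, which is \eqref{convex}.

By \eqref{eta},
\[
 |\operatorname{Im}\eta^{(j)}|=r^{-2j}e^{(j-\ell-1)/r}
 \bigl(|\sin(e^{1/r}-j\pi/2)|+o(1)\bigr).
\]
For one of any two consecutive values of $j$, the sine has modulus at least
$1/\sqrt2$. Hence
\begin{equation}\label{large}
 |f^{(\ell+2)}(r)|+|f^{(\ell+3)}(r)|\ge e^{1/r}\quad\text{for all small }r .
\end{equation}

\emph{A lower bound for the gradient.} Let $\theta_1$ be the first coordinate
on $\Sn$, and take $s(\cdot,0)=1+\theta_1/2$. Let $\theta^*$ be the reflection
of $\theta$ in $\{\theta_1=0\}$. Both $\ts(\theta,\tau)$ and
$\ts(\theta^*,\tau)$ solve \eqref{normalized}, with jets in the convex set
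$\mathcal K$. By \eqref{structure}, their difference $y$ solves
$\partial_\tau y=\mathcal Ay$, where $\mathcal A$ is a uniformly elliptic
linear operator with bounded coefficients.

On the hemisphere $\{\theta_1\ge0\}$, the function $y$ vanishes on the
boundary and initially equals $\theta_1\ge\theta_1^2$. Since
$|D\theta_1|^2=1-\theta_1^2$, we have there
\[
 \mathcal A(\theta_1^2)\ge c(1-\theta_1^2)-C\theta_1\ge-C_1\theta_1^2 .
\]
The comparison principle gives $y\ge e^{-C_1\tau}\theta_1^2$, and hence
$\osc\ts\ge e^{-C_1\tau}$. At the extrema of $s$ we have $\tan\rho=s$. So for
each $t$ there is a direction $\omega_t$ with
\begin{equation}\label{gradient}
 |D\rho(\omega_t,t)|\ge c\lambda^{-C_2}.
\end{equation}

\emph{The contradiction.} Suppose that $\trho$ is bounded in $C^{\ell+6}$. As
a radial graph, $M_t$ has first and second fundamental forms
\[
 \sin^2\rho\,I+D\rho\otimes D\rho,\qquad
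 v^{-1}\bigl(-D^2\rho+\sin\rho\cos\rho\,I+2\cot\rho\,D\rho\otimes D\rho\bigr),
\]
where $v=(1+|D\rho|^2/\sin^2\rho)^{1/2}$, and the flow reads
$\partial_t\rho=-f(\rho)\,v\sigma_k^\alpha$. Both $v$ and
$\lambda^{-k}\sigma_k$ are smooth functions of $1/\lambda\in[0,1]$ and the
$2$-jet of $\trho$, and $\lambda^{-k}\sigma_k\asymp1$ by Lemma~\ref{lem:C2}.
Hence $\|v\sigma_k^\alpha\|_{C^{\ell+4}}\le C\lambda^p$.

Let $P$ be a primitive of $1/f$. Then $\partial_tP(\rho)=-v\sigma_k^\alpha$,
so $\|P(\rho)\|_{C^{\ell+4}}\le C(1+t)\lambda^p$, which is at most a power of
$\lambda$ for large $t$. Restrict to the great circle through $\omega_t$ in
the direction of $D\rho$, with arc length $x$. Along it, near $\omega_t$,
\[
 P^{(j)}(\rho)=\Bigl(\frac1{\partial_x\rho}\,\partial_x\Bigr)^jP(\rho).
\]
By \eqref{gradient}, the derivatives of $P$ up to order $\ell+4$ at
$r_t=\rho(\omega_t,t)$ are bounded by a power of $\lambda$. Since $f=1/P'$,
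the derivative $f^{(j)}$ is a polynomial in $f,P'',\dots,P^{(j+1)}$. Thus
$f^{(\ell+2)}(r_t)$ and $f^{(\ell+3)}(r_t)$ are also bounded by a power of
$\lambda$. As $r_t\asymp\lambda^{-1}$, this contradicts \eqref{large} when
$t\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces
by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic
behavior of flows by powers of the Gaussian curvature}, Acta Math.
\textbf{219} (2017), 1--16.

\bibitem{Cao} H.-D.~Cao, \emph{Deformation of K\"ahler metrics to
K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math.
\textbf{81} (1985), 359--372.

\bibitem{CH} M.~Chen and J.~Huang, \emph{Flow by powers of the Gauss curvature
in space forms}, arXiv:2111.01951.

\bibitem{Ger} C.~Gerhardt, \emph{Curvature flows in the sphere},
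J. Differential Geom. \textbf{100} (2015), 301--347.

\bibitem{Hong} F.~Hong, \emph{On a class of fully nonlinear curvature flows in
hyperbolic space}, arXiv:2111.10170.

\bibitem{Hui} G.~Huisken, \emph{Flow by mean curvature of convex surfaces into
spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{Kry} N.~V.~Krylov, \emph{Nonlinear Elliptic and Parabolic Equations
of the Second Order}, Reidel, Dordrecht, 1987.

\bibitem{KS} N.~V.~Krylov and M.~V.~Safonov, \emph{A certain property of
solutions of parabolic equations with measurable coefficients}, Math.
USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{LXZ} H.~Li, B.~Xu and R.~Zhang, \emph{Asymptotic convergence for a
class of anisotropic curvature flows}, arXiv:2103.00842.

\bibitem{Li} J.~Li, \emph{Duality of hypersurfaces in space forms via
Euclidean polarity}, arXiv:2612.45158.

\bibitem{LSW} Q.-R.~Li, W.~Sheng and X.-J.~Wang, \emph{Asymptotic convergence
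for a class of fully nonlinear curvature flows}, J. Geom. Anal. \textbf{30}
(2020), 834--860.

\bibitem{Lie} G.~M.~Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{LW} Y.~Lv and H.~Wang, \emph{Asymptotic convergence for a class of
fully nonlinear contracting curvature flows}, arXiv:2104.05966.

\bibitem{Mos} J.~Moser, \emph{A Harnack inequality for parabolic differential
equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{SSY} H.~Sheng, W.~Sheng and J.~Yang, \emph{Non-homogeneous curvature
flows in a hemisphere}, arXiv:2609.31023.

\bibitem{SSYh} H.~Sheng, W.~Sheng and J.~Yang, \emph{Non-homogeneous curvature
flows in hyperbolic space}, arXiv:2609.29199.

\bibitem{SY} W.~Sheng and J.~Yang, \emph{Long time behavior of a class of
non-homogeneous anisotropic fully nonlinear curvature flows},
arXiv:2508.07361.

\bibitem{Tso} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker
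curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{Urb} J.~Urbas, \emph{An expansion of convex hypersurfaces},
J. Differential Geom. \textbf{33} (1991), 91--125.

\bibitem{Wei} Y.~Wei, \emph{New pinching estimates for inverse curvature flows
in space forms}, arXiv:1709.02546.

\end{thebibliography}

\end{document}
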